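\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\title{A direct proof of the explicit formula for the Dunkl dihedral kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the formula of Constales, De Bie and Lian for the Laplace transform of the Dunkl kernel, for all dihedral groups and all non-negative multiplicity functions. The proof starts from the equations which define the kernel. In the Laplace domain they give a first order differential equation, which is checked by one logarithmic derivative and one integration by parts. Spherical harmonics, Bessel series and the dihedral Poisson kernel are not used, and the last of these is recovered as a corollary.

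The integral expressions for the Dunkl kernel and the companion formulas for the $(0,a)$-generalized Fourier kernel are also derived.

~\\

{\em Keywords}: Dunkl kernel, Dihedral group, Laplace transform, Poisson kernel, Generalized Fourier transform
~\\

{\em Mathematics Subject Classification:} 33C52, 44A10, 42B10
\end{abstract}

\tableofcontents

\section{Introduction}

The Dunkl kernel $E_\kappa(x,y)$ takes the place of $e^{-i\langle x,y\rangle}$ in harmonic analysis with reflection symmetry \cite{D1,DX}. It is known explicitly for few groups. For the dihedral groups, Constales, De Bie and Lian found a closed formula for its Laplace transform along rays \cite[Theorem 12]{CDL}. Their integral expressions for the kernel rest on this formula, as do the later ones in \cite{DL}. (Numbers of results in \cite{CDL} refer to the arXiv version.)

Their proof relies on two substantial results. One is the expansion of $E_\kappa$ in Bessel functions and reproducing kernels of Dunkl harmonics \cite{SKO}. The other is Dunkl's closed formula for the dihedral Poisson kernel \cite{D,DX}. The expansion is transformed term by term and summed by analytic continuation of the Poisson kernel. This introduces a square root, which is then eliminated. The purpose of this note is to obtain the formula from the definition of $E_\kappa$ alone.

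The idea is visible in rank one. For the group $\mathbb{Z}_2$ with multiplicity $\alpha$, let $F(s,x)$ be the Laplace transform of $t^{\alpha}E_\alpha(tx,y)$. The eigenvalue equation of the kernel becomes
\[
-\partial_s\bigl[(s+ixy)F(s,x)\bigr]=\alpha F(s,-x).
\]
An integration by parts shows that it is solved by
\[
\int_{-1}^{1}(s+iuxy)^{-\alpha-1}(1+u)(1-u^2)^{\alpha-1}du .
\]
For a dihedral group, the right-hand side of the equation contains sums over the $k$ rotations $x\mapsto\epsilon^lx$, where $\epsilon=e^{2\pi i/k}$. These sums turn out to be logarithmic derivatives of
\[
\prod_{l=0}^{k-1}\bigl(s+i\langle \epsilon^lx,y\rangle\bigr).
\]
Up to scaling, this product is a Chebyshev polynomial $p(s)$ minus a constant, and only the constant depends on the directions of $x$ and $y$. With $p$ as the new variable, the rank one computation applies unchanged.

The main result is Theorem \ref{main}, which is \cite[Theorem 12]{CDL} for even and odd dihedral groups at once. Its proof occupies subsections \ref{sub:eq} and \ref{sub:main}. The integral expressions \cite[Theorems 13 and 14]{CDL} follow in Theorem \ref{int}, and Dunkl's Poisson kernel in Corollary \ref{poisson}. For completeness, Theorems \ref{rad} and \ref{ml} treat the $(0,a)$-generalized Fourier kernel. There we follow the method of \cite{CDL}, with a shorter inversion step.

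Several ingredients come from earlier work. The recurrence for the homogeneous components of $E_\kappa$ underlies the known constructions of the intertwining operator, see \cite{DX,MY,DDY}. Differential equations along rays were used for asymptotics in \cite{RJ}. The reduction of a dihedral group to $\mathbb{Z}_2^2$ by $x\mapsto x^k$ is Dunkl's idea for harmonic polynomials \cite{D}. The closest work is that of Maslouhi \cite{M}. For constant multiplicity he expressed the same generating function through a $2\times2$ differential system, which he solved in closed form when $x$ or $y$ is fixed by a reflection. Xu \cite{X} found the intertwining operator on a special class of functions, also for one parameter. To our knowledge, the new point here is that the substitution $s\mapsto p(s)$ solves the differential equation for all $x,y$ and both parameters.

Section \ref{prelim} fixes the notation. Section \ref{dunkl} contains the proof of the main theorem and its consequences. Section \ref{radial}, on which the main theorem does not depend, deals with the $(0,a)$-generalized Fourier kernel.

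\section{Preliminaries}
\label{prelim}

Let $G$ be a finite reflection group on $\mR^m$ and $S$ its set of reflections. For each $\sigma\in S$ choose a root $n_\sigma$, that is, a normal vector to its mirror. Let $\kappa_\sigma\ge0$ be a multiplicity function, constant on conjugacy classes, and put $\gamma=\sum_{\sigma\in S}\kappa_\sigma$. The Dunkl operators are
\[
T_lf(x)=\frac{\partial f}{\partial x_l}(x)+\sum_{\sigma\in S}\kappa_\sigma\,(n_\sigma)_l\,\frac{f(x)-f(\sigma x)}{\langle n_\sigma,x\rangle},\qquad l=1,\ldots,m.
\]
For fixed $y\in\mR^m$, the Dunkl kernel is the entire function of $x$ which satisfies
\begin{equation}\label{def}
T_lE_\kappa(x,y)=-iy_lE_\kappa(x,y),\qquad E_\kappa(0,y)=1,
\end{equation}
see \cite{D1,DX}. This definition is all that the main theorem takes from Dunkl theory.

We write $x=|x|\omega$, $y=|y|\eta$, $b=|x||y|$ and
\[
E_\kappa(x,y,t)=t^{\gamma}E_\kappa(tx,y),\qquad \cL(f)(s)=\int_0^\infty e^{-st}f(t)dt .
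\]
In \cite{CDL}, $E_\kappa(x,y,t)$ is defined by changing $J_{j+\gamma}(b)$ into $J_{j+\gamma}(bt)$ in a series for $E_\kappa(x,y)$ with terms $b^{-\gamma}J_{j+\gamma}(b)\times$(a function of $\omega,\eta$). Replacing $x$ by $tx$ in that series shows that the two definitions agree.

For $\alpha>0$ consider the probability measure on $[-1,1]$
\[
d\mu_\alpha(u)=c_\alpha(1+u)(1-u^2)^{\alpha-1}du,\qquad c_\alpha=\frac{\Gamma(\alpha+1/2)}{\sqrt{\pi}\,\Gamma(\alpha)},
\]
and let $\mu_0$ be the unit mass at $u=1$. For $\alpha\ge0$ and $f\in C^1[-1,1]$ we have
\begin{equation}\label{ibp}
\int_{-1}^1\bigl[\alpha f(u)-(1-u)f'(u)\bigr]d\mu_\alpha(u)=\alpha\int_{-1}^1f(-u)d\mu_\alpha(u).
\end{equation}
For $\alpha=0$ both sides vanish. For $\alpha>0$, integration by parts gives $\int(1-u^2)^{\alpha}f'du=2\alpha\int u(1-u^2)^{\alpha-1}fdu$. The left-hand side is therefore $\alpha c_\alpha\int(1-u)(1-u^2)^{\alpha-1}f(u)du$, and it remains to replace $u$ by $-u$. This is the familiar computation behind the rank one intertwining operator.

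Finally, let $\mathsf{T}_k$ be the Chebyshev polynomial, $\mathsf{T}_k(\cos\theta)=\cos k\theta$. For $b>0$ and real $q$ put
\begin{equation}\label{A}
A(s,q)=\prod_{l=0}^{k-1}\biggl(s+ib\cos\frac{q+2\pi l}{k}\biggr).
\end{equation}
Then
\begin{equation}\label{cheb}
A(s,q)=p(s)-\rho\cos q,\qquad \rho=2^{1-k}(-ib)^k,\qquad p(s)=\rho\,\mathsf{T}_k(is/b).
\end{equation}
Indeed, both sides are monic of degree $k$ in $s$ and vanish at the points $-ib\cos((q+2\pi l)/k)$. These points are distinct for $q\notin\pi\mathbb{Z}$, and the other $q$ follow by continuity. For $\re s>0$, powers of $A$ are defined by taking the principal power of each factor in (\ref{A}). This uses a logarithm of $A$ which is continuous in $s$ and $\cos q$, so the usual rules of differentiation apply.

\section{The Dunkl kernel of a dihedral group}
\label{dunkl}

\subsection{A differential equation in the Laplace domain}
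\label{sub:eq}

In this subsection $G$ is arbitrary. We fix $y$ and put $B(s,x)=s+i\langle x,y\rangle$.

\begin{lemma}\label{ode}
Let $x$ range over an orbit of $G$. Suppose that
\[
\Phi(s,x)=\sum_{j=0}^\infty\phi_j(x)s^{-j-\gamma-1},\qquad \phi_0=1,
\]
converges for $\re s>b$ and satisfies
\begin{equation}\label{eq}
-\partial_s\bigl[B(s,x)\Phi(s,x)\bigr]=\sum_{\sigma\in S}\kappa_\sigma\Phi(s,\sigma x).
\end{equation}
Then $\cL(E_\kappa(x,y,t))=\Gamma(\gamma+1)\Phi(s,x)$ for $\re s>b$.
\end{lemma}

\begin{proof}
Let $e_j(x)$ be the part of $E_\kappa(x,y)$ which is homogeneous of degree $j$ in $x$. Multiplying (\ref{def}) by $x_l$ and summing over $l$ gives $e_0=1$ and
\begin{equation}\label{rec}
(j+\gamma)e_j(x)-\sum_{\sigma\in S}\kappa_\sigma e_j(\sigma x)=-i\langle x,y\rangle e_{j-1}(x),\qquad j\ge1 .
\end{equation}
The coefficient of $s^{-j-\gamma-1}$ in (\ref{eq}) reads
\[
(j+\gamma)\bigl(\phi_j(x)+i\langle x,y\rangle\phi_{j-1}(x)\bigr)=\sum_{\sigma\in S}\kappa_\sigma\phi_j(\sigma x),
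\]
so the functions $\phi_j/(\gamma+1)_j$ also satisfy (\ref{rec}).

Take any solution $(f_j)$ of (\ref{rec}) on the orbit, and evaluate (\ref{rec}) at a point where $|f_j|$ is largest. This gives $j\max|f_j|\le b\max|f_{j-1}|$, hence $\max|f_j|\le\max|f_0|\,b^j/j!$. Applied to the difference of our two solutions, the estimate shows that $\phi_j=(\gamma+1)_je_j$. Applied to $e_j$, it shows that $\sum_je_j(x)t^{j+\gamma}$ can be transformed term by term for $\re s>b$. The result is $\sum_j\Gamma(j+\gamma+1)e_j(x)s^{-j-\gamma-1}=\Gamma(\gamma+1)\Phi(s,x)$.
\end{proof}

\subsection{Explicit expression in the Laplace domain}
\label{sub:main}

We identify $\mR^2$ with $\mathbb{C}$, fix $k\ge1$ and put
\[
\epsilon=e^{2\pi i/k},\qquad \sigma_1x=\bar x,\qquad \sigma_2x=e^{i\pi/k}\bar x .
\]
The dihedral group $I_{2k}$ has the reflections $\epsilon^l\sigma_1$, with multiplicity $\alpha\ge 0$, and $\epsilon^l\sigma_2$, with multiplicity $\beta\ge0$, where $0\le l<k$. Thus the weight is $|\im x^k|^{2\alpha}|\re x^k|^{2\beta}$ and $\gamma=k(\alpha+\beta)$. For odd $k$, the Dunkl operators of $I_k$ are the case $\beta=0$. We assume $b>0$, as otherwise $E_\kappa=1$.

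For $u,v\in[-1,1]$ let
\[
\xi(u,v)=u\,(\im\omega^k)(\im\eta^k)+v\,(\re\omega^k)(\re\eta^k),\qquad q(u,v)=\arccos\xi(u,v),
\]
where $|\xi(u,v)|\le1$ by the Cauchy--Schwarz inequality. If $\omega\bar\eta=e^{i\theta}$, then $\xi(1,1)=\cos k\theta$. By (\ref{cheb}) we have $A(s,q(1,1))=A(s,k\theta)$, that is,
\begin{equation}\label{prod}
A(s,q(1,1))=\prod_{l=0}^{k-1}B(s,\epsilon^lx).
\end{equation}

\begin{theorem}\label{main}
For the group $I_{2k}$, all $\alpha,\beta\ge0$ and $\re s>b$,
\begin{equation}\label{formula}
\cL(E_\kappa(x,y,t))=\Gamma(\gamma+1)\int_{-1}^1\int_{-1}^1\frac{A(s,q(1,1))}{B(s,x)\,A(s,q(u,v))^{\alpha+\beta+1}}\,d\mu_\alpha(u)d\mu_\beta(v).
\end{equation}
For the group $I_k$ with $k$ odd, the formula holds with $\beta=0$, so that $v=1$ and only the integral over $u$ remains.
\end{theorem}

\begin{proof}
Let $\nu=\alpha+\beta+1$ and abbreviate $D_{u,v}=A(s,q(u,v))$. By (\ref{cheb}),
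\[
D_{u,v}=p(s)-uX-vY,\qquad X=\rho\,(\im\omega^k)(\im\eta^k),\quad Y=\rho\,(\re\omega^k)(\re\eta^k).
\]
Put
\[
W(s,x)=\iint D_{u,v}^{-\nu}\,d\mu_\alpha(u)d\mu_\beta(v),\qquad \Phi(s,x)=\frac{D_{1,1}\,W(s,x)}{B(s,x)} .
\]
By (\ref{A}), $s^{\gamma+1}\Phi$ is an average of products of powers of factors $1+ic/s$ with $c\in[-b,b]$. So it is a power series in $1/s$ for $|s|>b$, with constant term $1$. By Lemma \ref{ode}, we only have to check (\ref{eq}).

\emph{The right-hand side.} The rotation $x\mapsto\epsilon x$ does not change $\omega^k$, so it fixes $D_{1,1}$ and $W$. The logarithmic derivative of (\ref{prod}) then gives
\[
\sum_{l=0}^{k-1}\Phi(s,\epsilon^lx)=W(s,x)\,\partial_sD_{1,1}=p'(s)W(s,x).
\]
We apply this at the points $\sigma_1x$ and $\sigma_2x$. The reflection $\sigma_1$ changes the sign of $X$ only, and $\sigma_2$ that of $Y$ only. Hence the right-hand side of (\ref{eq}) is
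\begin{equation}\label{rhs}
p'(s)\iint\bigl[\alpha D_{-u,v}^{-\nu}+\beta D_{u,-v}^{-\nu}\bigr]d\mu_\alpha(u)d\mu_\beta(v).
\end{equation}

\emph{The left-hand side.} Since $D_{1,1}=D_{u,v}-(1-u)X-(1-v)Y$, we have
\begin{align*}
-\partial_s\bigl[D_{1,1}D_{u,v}^{-\nu}\bigr]
&=p'(s)\bigl[\nu D_{1,1}D_{u,v}^{-\nu-1}-D_{u,v}^{-\nu}\bigr]\\
&=p'(s)\bigl[\alpha-(1-u)\partial_u+\beta-(1-v)\partial_v\bigr]D_{u,v}^{-\nu}.
\end{align*}
Integrating against $d\mu_\alpha(u)d\mu_\beta(v)$ and using (\ref{ibp}) in each variable yields (\ref{rhs}).
\end{proof}

\begin{remark}
The integrands of (\ref{formula}) in the even and odd case are the functions $f_{I_{2k}}$ and $g_{I_k}$ of \cite{CDL}, in factored form. Their form with square roots follows from (\ref{PA}) below.
\end{remark}

\begin{remark}
The formula need not be known in advance. By (\ref{rec}), the Laplace transform $F$ of the kernel satisfies (\ref{eq}). The right-hand side of (\ref{eq}) is invariant under $x\mapsto\epsilon x$. Hence so is $BF$, which for $\gamma>0$ vanishes at $s=\infty$. Therefore $F=D_{1,1}W/B$ for some invariant $W$, and (\ref{eq}) becomes
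\[
-\partial_p\bigl[(p-X-Y)W(p,X,Y)\bigr]=\alpha W(p,-X,Y)+\beta W(p,X,-Y).
\]
This no longer contains $k$. It is the equation for $\mathbb{Z}_2^2$, whose kernel is a product of two rank one kernels.
\end{remark}

Two special cases serve as checks. For $k=1$ we have $A(s,q(1,1))=B(s,x)$, and (\ref{formula}) inverts to the known kernel of $\mathbb{Z}_2^2$,
\[
E_\kappa(x,y)=\iint e^{-i(u\,\im x\,\im y+v\,\re x\,\re y)}d\mu_\alpha(u)d\mu_\beta(v).
\]
For $\beta=0$ and $\im y^k=0$ the integrand does not depend on $u$. Then (\ref{formula}) reduces to $\Gamma(k\alpha+1)B(s,x)^{-1}A(s,q(1,1))^{-\alpha}$, which is the case solved in \cite{M}.

\subsection{Integral expressions of the kernel}

For $c_0,\ldots,c_N>0$ with sum $C$, let $\pi_{c_0,\ldots,c_N}$ be the Dirichlet probability measure on the simplex $w_l\ge0$, $\sum w_l=1$. Its density is $\Gamma(C)\prod_l w_l^{c_l-1}/\Gamma(c_l)$. For real $a_l$ and $\re s>0$,
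\begin{equation}\label{dir}
\prod_{l=0}^N(s+ia_l)^{-c_l}=\cL\biggl(\frac{t^{C-1}}{\Gamma(C)}\int e^{-it\sum_la_lw_l}\,d\pi_{c_0,\ldots,c_N}(w)\biggr).
\end{equation}
To see this, multiply the integrals $(s+ia_l)^{-c_l}=\Gamma(c_l)^{-1}\int_0^\infty t_l^{c_l-1}e^{-(s+ia_l)t_l}dt_l$ and substitute $t_l=tw_l$. Integrals over the simplex were brought into this subject in \cite{X,DD,DL}.

Take $a_l=b\cos((q+2\pi l)/k)$ for $l<k$, and $a_k=\langle x,y\rangle$. By (\ref{dir}), for $c>0$ the inverse Laplace transforms of $A(s,q)^{-c}$ and $B(s,x)^{-1}A(s,q)^{-c}$ are
\begin{align}
g_c(t,q)&=\frac{t^{kc-1}}{\Gamma(kc)}\int e^{-it\sum_{l<k}a_lw_l}\,d\pi_{c,\ldots,c}(w),\label{g}\\
h_c(t,q)&=\frac{t^{kc}}{\Gamma(kc+1)}\int e^{-it\sum_{l\le k}a_lw_l}\,d\pi_{c,\ldots,c,1}(w).\nonumber
\end{align}

\begin{theorem}\label{int}
Let $c=\alpha+\beta>0$ and write $q=q(u,v)$. Then
\begin{align*}
E_\kappa(x,y)&=\Gamma(\gamma+1)\iint\Bigl[h_{c}(1,q)+\rho\bigl(\xi(u,v)-\xi(1,1)\bigr)h_{c+1}(1,q)\Bigr]d\mu_\alpha(u)d\mu_\beta(v)\\
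&=\Gamma(\gamma+1)\iint\int_0^1\psi_{u,v}(1-\tau)\,g_{c}(\tau,q)\,d\tau\,d\mu_\alpha(u)d\mu_\beta(v),
\end{align*}
where $\psi_{u,v}(t)$ is the sum of the residues in $s$ of $e^{st}A(s,q(1,1))/(B(s,x)A(s,q))$. For $I_k$ with $k$ odd, take $\beta=0$ and $v=1$.
\end{theorem}

\begin{proof}
By (\ref{cheb}), $A(s,q(1,1))=A(s,q)+\rho(\xi(u,v)-\xi(1,1))$. So the integrand of (\ref{formula}) is the Laplace transform of
\[
h_c(t,q)+\rho\bigl(\xi(u,v)-\xi(1,1)\bigr)h_{c+1}(t,q).
\]
As $|h_c(t,q)|\le t^{kc}/\Gamma(kc+1)$ for all $q$, the transform commutes with the integration over $u$ and $v$. It is injective on continuous functions, and $t=1$ gives the first formula. The same integrand is the product of the proper rational function $\cL(\psi_{u,v})$ and $\cL(g_c)$. The convolution theorem, applied for fixed $u,v$, gives the second formula.
\end{proof}

\subsection{The Poisson kernel}

Let $V_\kappa$ be the intertwining operator, so that $e_j(x)=V_\kappa[(-i\langle\cdot,y\rangle)^j](x)/j!$. For $0<\zeta<1$, the Poisson kernel in the plane is given by \cite{DX}
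\[
P(G;\omega,\zeta\eta)=(1-\zeta^2)\,V_\kappa\bigl[(1-2\zeta\langle\cdot,\eta\rangle+\zeta^2)^{-\gamma-1}\bigr](\omega).
\]
The formula of \cite{D}, which is the main input of \cite{CDL}, can now be read off.

\begin{corollary}\label{poisson}
With $\omega\bar\eta=e^{i\theta}$, we have
\[
P(I_{2k};\omega,\zeta\eta)=(1-\zeta^2)\frac{1-2\zeta^k\cos k\theta+\zeta^{2k}}{1-2\zeta\cos\theta+\zeta^2}\iint\frac{d\mu_\alpha(u)d\mu_\beta(v)}{(1-2\zeta^k\xi(u,v)+\zeta^{2k})^{\alpha+\beta+1}}.
\]
\end{corollary}

\begin{proof}
Take $x=\omega$ and $y=\eta$. We have shown that $\phi_j=(\gamma+1)_je_j$. By the binomial series, this says that $s^{\gamma+1}\Phi(s,\omega)=V_\kappa[(1+i\langle\cdot,\eta\rangle/s)^{-\gamma-1}](\omega)$ for $|s|>1$. Now put $is=(\zeta+\zeta^{-1})/2$. Then
\[
1+\frac{i\langle\cdot,\eta\rangle}{s}=\frac{1-2\zeta\langle\cdot,\eta\rangle+\zeta^2}{1+\zeta^2},\qquad
\frac{A(s,q)}{s^k}=\frac{1-2\zeta^k\cos q+\zeta^{2k}}{(1+\zeta^2)^k},
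\]
where the second identity is (\ref{cheb}). The powers of $1+\zeta^2$ cancel and the result follows.
\end{proof}

\section{The $(0,a)$-generalized Fourier kernel}
\label{radial}

\subsection{Laplace transform and bounds}

In this section $a>0$, $m\ge2$ and $x,y\in\mR^m\setminus\{0\}$. We put
\[
n=\frac2a,\qquad\lambda=\frac{m-2}{2},\qquad b=n(|x||y|)^{1/n},\qquad \cos q=\frac{\langle x,y\rangle}{|x||y|}.
\]
The kernel of \cite{SKO} is $K_a^m(x,y)=K(1)$, where
\begin{equation}\label{K}
K(t)=\Gamma(n\lambda+1)\Bigl(\frac2b\Bigr)^{n\lambda}\sum_{j=0}^\infty e^{-i\pi nj/2}Z_jJ_{n(j+\lambda)}(bt).
\end{equation}
Here $Z_j=\frac{\lambda+j}{\lambda}C_j^\lambda(\cos q)$, read as a limit when $\lambda=0$. Equivalently,
\begin{equation}\label{Z}
\sum_{j=0}^\infty Z_j\zeta^j=\frac{1-\zeta^2}{(1-2\zeta\cos q+\zeta^2)^{\lambda+1}},\qquad|\zeta|<1 .
\end{equation}
The proofs below hold for every real $\lambda\ge0$. Let $r=\sqrt{s^2+b^2}$, $R=s+r$ and
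\[
\zeta=e^{-i\pi n/2}(b/R)^n,\qquad P(s)=(R/2)^n(1-2\zeta\cos q+\zeta^2).
\]
Powers of $P$ are those which behave like the corresponding powers of $s^n$ as $s\to+\infty$. Suppose that $n$ is an integer. Then $is/b$ is the mean of $iR/b$ and its reciprocal, so $\mathsf{T}_n(is/b)=(\zeta+\zeta^{-1})/2$. By (\ref{cheb}),
\begin{equation}\label{PA}
P(s)=A(s,q)\qquad\mbox{with } k=n .
\end{equation}

\begin{theorem}\label{rad}
For $a>0$ and $\re s>b$,
\begin{equation}\label{LK}
\cL(K(t))=\Gamma(n\lambda+1)\frac{P'(s)}{nP(s)^{\lambda+1}} .
\end{equation}
If $n$ is an integer and $a_l=b\cos((q+2\pi l)/n)$, then
\[
K^2_{2/n}(x,y)=\frac1n\sum_{l=0}^{n-1}e^{-ia_l},\qquad
K^m_{2/n}(x,y)=\int e^{-i\sum_{l<n}a_lw_l}\,d\pi_{\lambda,\ldots,\lambda}(w)\quad(m>2).
\]
In particular $|K^m_{2/n}(x,y)|\le1$. For even $m>2$, the kernel is also $\Gamma(n\lambda)$ times the sum of the residues of $e^sA(s,q)^{-\lambda}$.
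\end{theorem}

\begin{proof}
We use $\cL(J_\nu(bt))=(b/R)^\nu/r$, see \cite{E}. The bound $|J_\nu(bt)|\le(bt/2)^\nu/\Gamma(\nu+1)$ for $\nu\ge0$ allows us to transform (\ref{K}) term by term, and (\ref{Z}) sums the result. This gives (\ref{LK}), because $P'=(n/r)(R/2)^n(1-\zeta^2)$.

Let $n$ be an integer, so that (\ref{PA}) holds. For $\lambda=0$, (\ref{LK}) equals $\frac1n\sum_l(s+ia_l)^{-1}$. For $\lambda>0$ it equals $-\Gamma(n\lambda)\partial_sA^{-\lambda}$, so that
\begin{equation}\label{Kg}
K(t)=\Gamma(n\lambda)\,t\,g_\lambda(t,q).
\end{equation}
Now apply (\ref{g}). For integer $\lambda$ the function $A^{-\lambda}$ is rational and can also be inverted by residues.
\end{proof}

\begin{remark}
These are Theorems 4, 5, 6 and 9 of \cite{CDL}. The expression over the simplex is known from \cite{DD,DL}.
\end{remark}

\subsection{Integral expression for arbitrary $a>0$}

The generalized Mittag-Leffler function $E^{c}_{n,\delta}(z)=\sum_j(c)_jz^j/(j!\,\Gamma(nj+\delta))$ satisfies
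\[
\cL\bigl(t^{\delta-1}E^c_{n,\delta}(zt^n)\bigr)=s^{-\delta}(1-zs^{-n})^{-c}
\]
for $\delta>0$ and large $\re s$, by termwise integration. Put $d=e^{-i\pi n/2}(b/2)^n$, and let $H_\delta$ be the Laplace convolution of the two functions $t^{\delta-1}E^{\lambda+1}_{n,\delta}(de^{\pm iq}t^n)$.

\begin{theorem}\label{ml}
Let $\delta=(n\lambda+1)/2$ and $M=H_\delta-d^2H_{\delta+n}$. For $a>0$ and $m\ge2$,
\[
K_a^m(x,y)=\Gamma(n\lambda+1)\biggl(M(1)-\frac b2\int_0^1\frac{J_1(b\sqrt{1-\tau})}{\sqrt{1-\tau}}M(\tau)d\tau\biggr).
\]
\end{theorem}

\begin{proof}
By (\ref{Z}), $\cL(M)=\sum_jZ_jd^js^{-n(j+\lambda)-1}$. Hence
\[
M(\tau)=\sum_{j=0}^\infty Z_jd^j\frac{\tau^{n(j+\lambda)}}{\Gamma(n(j+\lambda)+1)},
\]
uniformly on $(0,1]$. Expanding $J_1$ and using the beta integral gives, for $\nu\ge0$,
\[
J_\nu(b)=\frac{(b/2)^\nu}{\Gamma(\nu+1)}\biggl(1-\frac b2\int_0^1\frac{J_1(b\sqrt{1-\tau})}{\sqrt{1-\tau}}\tau^\nu d\tau\biggr),
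\]
a form of Sonine's integral. Insert this in (\ref{K}) with $t=1$ and sum over $j$.
\end{proof}

\begin{remark}
By (\ref{K}), $K(t)$ is $t^{n\lambda}$ times $K(1)$ with $b$ replaced by $bt$. Through (\ref{Kg}) with $n=k$ and $\lambda=c$, Theorem \ref{ml} therefore also expresses the function $g_c$ of Theorem \ref{int} in Mittag-Leffler functions. These expressions differ from the ones printed in the arXiv version of \cite{CDL}, which need correction. As $|x||y|\to0$, the right-hand side of Theorem 10 there is unbounded, while the kernel tends to $1$. Likewise the Mittag-Leffler formula for $g_c$ there tends to $0$ instead of $t^{kc-1}/\Gamma(kc)$. Theorems 12, 13 and 14 of \cite{CDL}, with $g_c$ and $h_c$ defined as inverse Laplace transforms, are not affected.
\end{remark}

\end{document}
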